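\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}

\newcommand{\rr}{\mathbf{r}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Random Walks on Free Products via the Renewal Theorem]
{Random Walk Asymptotics on Free Products of Groups via the Renewal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J10, 60F99; Secondary 60K05}
\keywords{Random Walks, Free Products, Return Probabilities, Renewal Theorem}

\begin{abstract}
Let $\Gamma_1,\dots,\Gamma_m$ be finitely generated groups carrying irreducible
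random walks, and consider a convex combination of these walks on
$\Gamma_1\ast\dots\ast\Gamma_m$. A theorem of Candellero and Gilch states that
the return probabilities either inherit their non-exponential type from a factor
or have type $n^{-3/2}$. Dussaule, Peign\'e and Tapie have shown that this can
fail at a phase transition. We give a short proof of the corrected
classification. In every case in which the original statement is true, we deduce
it from the classical renewal theorem, without singular expansions. In the
remaining case we determine the true law. The walks need not be symmetric or
finitely supported, and only first order asymptotics are assumed on the factors.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns random walks on a free product
$\Gamma_1\ast\dots\ast\Gamma_m$ whose law $\mu$ is a convex combination of
probability measures on the factors. We look for asymptotics
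$\mu^{(n\delta)}(e)\sim C\varrho^{n\delta}\tau(n)$ of the return probabilities,
where $\varrho$ is the spectral radius, $\delta$ is the period and $\tau(n)$ is
the \emph{non-exponential type}. A conjecture of Gerl \cite{gerl} predicted that,
for symmetric walks, the type depends on the group alone. Cartwright
\cite{cartwright88,cartwright89} refuted it on $\Z^d\ast\Z^d$ with $d\geq5$, and
Candellero and Gilch \cite{CG} then set out to list all possible types. For
lattices the complete answer is the following.

\begin{Th}\label{thm:lattices}
Let $m\geq2$ and $d_1,\dots,d_m\in\N$. Let $\mu_i$ be a probability measure on
$\Z^{d_i}$ whose support consists of the unit vectors and their negatives, and
let $\alpha_1,\dots,\alpha_m>0$ have sum $1$. Then the random walk on
$\Z^{d_1}\ast\dots\ast\Z^{d_m}$ with law $\mu=\sum_i\alpha_i\mu_i$ satisfies
$\mu^{(2n)}(e)\sim C\varrho^{2n}\tau(n)$, where $C>0$ and $\tau(n)$ is one of
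\begin{enumerate}
\item $n^{-3/2}$;
\item $n^{-d_i/2}$, for an index $i$ with $d_i\geq5$;
\item $n^{-5/3}$, provided that some $d_i$ equals $5$;
\item $n^{-3/2}\log^{-1/2}n$, provided that some $d_i$ equals $6$.
\end{enumerate}
If all $d_i\geq5$, then each type in this list occurs for a suitable $\mu$. If
the $d_i$ are also distinct, there are thus exactly
$m+1+\#\{i\mid d_i\leq 6\}$ types.
\end{Th}

When no $d_i$ equals $5$ or $6$, this is \cite[Theorem 1.1]{CG}. That theorem
lists only (1) and (2) in all dimensions, and \emph{in this form it is false}:
Dussaule, Peign\'e and Tapie \cite{DPT-exotic} found the types (3) and (4) on
$\Z^3\ast\Z^5$ and $\Z^3\ast\Z^6$, and located the error in
\cite[Lemma 4.5]{CG}. The same error affects the classification for general
factors in \cite{CG}. Our main result, Theorem \ref{thm:main}, is the corrected
general classification. It confirms the conclusion of \cite{CG} except in one
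critical case, where it gives the law that holds instead.

Let us describe the earlier proofs and what we take from them. The functional
equations for the Green function $G$ of a free product are due to Woess
\cite{woess86}, Cartwright and Soardi \cite{CS}, Voiculescu \cite{voiculescu} and
McLaughlin \cite{mclaughlin}. The number $\Psi(\bar\theta)$ whose sign separates
the cases, and the $n^{-3/2}$-law when it is negative, can be found in Woess
\cite[Sections 9 and 17]{woess}. Candellero and Gilch build a singular expansion
of $G$ term by term, apply Darboux's method, and use induction on $m$. For
symmetric walks there is a second route, through real asymptotics of derivatives
of $G$ and a Tauberian argument that relies on the symmetry. It goes back to
Gou\"ezel and Lalley \cite{GL}, who compare $G''$ with $(G')^3$, and it was
extended to relatively hyperbolic groups in \cite{dussaule,DPT-convergent}. We
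borrow from these papers the idea of working with derivatives. Our Lemma
\ref{lem:real} follows the strategy of \cite{DPT-exotic}, which treats
symmetric walks on the two groups mentioned above.

Our simplification comes from positivity. Differentiating the functional
equations gives $zG'=B/\Delta$ for explicit power series $B$ and $\Delta$, and
both $1-\Delta$ and $1-\Delta^2$ have non-negative coefficients. If $\Delta$ does
not vanish at the radius of convergence, then a high derivative of $G$ is, up to
negligible terms, a combination of weighted renewal series with weights coming
from the factors. If $\Delta$ does vanish there, then $F=1-\Delta^2$ generates a
probability distribution, and $G''$ is essentially the weighted renewal series
$(1-F)^{-3/2}$. So the renewal theorem yields both the inherited laws and the
$n^{-3/2}$-law, for all $m$ at once. The statement of \cite{CG} fails exactly
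when this distribution has infinite mean, and only then do we need a Fourier
integral.

Section \ref{sec:RW} contains the general theorem, the differential equations and
the renewal lemma. The inherited laws are proved in Section \ref{sec:positive},
the $n^{-3/2}$-law in Section \ref{sec:32}, and the exceptional laws in Section
\ref{sec:remaining}. Section \ref{sec:lattices} deduces Theorem
\ref{thm:lattices}, and Section \ref{sec:remarks} closes with two remarks.

\section{Random Walks on Free Products}\label{sec:RW}

\subsection{Notation and Main Result}
Let $\Gamma_1,\dots,\Gamma_m$, $m\geq2$, be non-trivial finitely generated
groups, and let $\mu_i$ be a probability measure whose support generates
$\Gamma_i$ as a semigroup. On $\Gamma=\Gamma_1\ast\dots\ast\Gamma_m$ put
$\mu=\sum_i\alpha_i\mu_i$, where $\alpha_i>0$ and $\sum_i\alpha_i=1$. The Green
functions
\[
G_i(z)=\sum_{n\geq0}\mu_i^{(n)}(e)z^n,\qquad G(z)=\sum_{n\geq0}\mu^{(n)}(e)z^n
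\]
have radii of convergence $\rr_i$ and $\rr=1/\varrho$. The periods of the walks
are $\delta_i$ and $\delta=\gcd(\delta_1,\dots,\delta_m)$. As in \cite{CG}, we
exclude $\Gamma=(\Z/2\Z)\ast(\Z/2\Z)$. Then $\Gamma$ is non-amenable, and on such
a group every irreducible random walk has $G(\rr)<\infty$, by a theorem of
Guivarc'h \cite[Theorem 7.8]{woess}.

Our only assumption is that, \emph{whenever $G_i'(\rr_i)<\infty$},
\begin{equation}\label{eq:H}
\mu_i^{(n\delta_i)}(e)\sim C_i\,\rr_i^{-n\delta_i}\,n^{-\lambda_i}\log^{\kappa_i}n
\qquad\text{with } C_i>0,\ \lambda_i>2,\ \kappa_i\geq0 .
\end{equation}
In \cite{CG} these $G_i$ are required to have an expansion at $\rr_i$ with
singular terms $(\rr_i-z)^q\log^k(\rr_i-z)$, $q>1$. That requirement is stronger.
The only singularities of $G_i$ on its circle of convergence are $\rr_i$ times
the $\delta_i$-th roots of unity \cite{cartwright92}, so the leading singular term
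gives \eqref{eq:H} with $\lambda_i=q+1$ in the standard way \cite[Chapter VI]{FS}.
This is how $\lambda_i$ and $\kappa_i$ are introduced in \cite[Section 2]{CG}.

Let $U_i=1-1/G_i=\sum_{n\geq1}u_{i,n}z^n$ be the generating function of the first
return time on $\Gamma_i$. Then
\[
V_i(z):=zU_i'(z)-U_i(z)=\sum_{n\geq2}(n-1)u_{i,n}z^n
\]
is a non-zero series with non-negative coefficients. Put
$\theta_i=\rr_iG_i(\rr_i)\in(0,\infty]$ and define
\begin{equation}\label{eq:Psi-i}
\Psi_i\bigl(zG_i(z)\bigr)=\frac1{1+V_i(z)}=\frac{G_i(z)^2}{G_i(z)+zG_i'(z)},
\qquad 0\leq z<\rr_i .
\end{equation}
The function $\Psi_i$ is real-analytic and strictly decreasing on $[0,\theta_i)$,
with $\Psi_i(0)=1$. We extend it to $\theta_i$ by continuity. Finally, set
\[
\bar\theta=\min_i\frac{\theta_i}{\alpha_i},\qquad
I=\Bigl\{i\Bigm|\frac{\theta_i}{\alpha_i}=\bar\theta\Bigr\},\qquad
\Psi(t)=1-m+\sum_{i=1}^m\Psi_i(\alpha_it)\quad(0\leq t\leq\bar\theta).
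\]
These are the functions $\Psi_i$ and $\Psi$ of \cite{woess,CG}. If
$\Psi(\bar\theta)\geq0$, then Lemma \ref{lem:cases} will show that \eqref{eq:H}
applies to every $i\in I$. In that case let $n^{-\lambda}\log^\kappa n$ be the
most slowly decaying of the types $n^{-\lambda_i}\log^{\kappa_i}n$, $i\in I$, and
call $i$ \emph{dominant} if $i\in I$ and $(\lambda_i,\kappa_i)=(\lambda,\kappa)$.

\begin{Th}\label{thm:main}
Under assumption \eqref{eq:H} there is $C>0$ such that
$\mu^{(n\delta)}(e)\sim C\,\rr^{-n\delta}\,\tau(n)$, where
\begin{itemize}
\item[(a)] $\tau(n)=n^{-\lambda}\log^{\kappa}n$, if $\Psi(\bar\theta)>0$;
\item[(b)] $\tau(n)=n^{-3/2}$, if $\Psi(\bar\theta)<0$, or if
$\Psi(\bar\theta)=0$ and $\lambda>3$;
\item[(c)] $\tau(n)=n^{-\lambda/(\lambda-1)}\log^{-\nu/(\lambda-1)}n$, if
$\Psi(\bar\theta)=0$ and $\lambda\leq3$. Here $\nu=\kappa$ for $\lambda<3$, and
$\nu=\kappa+1$ for $\lambda=3$.
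\end{itemize}
\end{Th}

\subsection{The Differential Equations}
We call a power series \emph{positive} if its coefficients are non-negative, and
we write $D=z\frac{d}{dz}$. Give each step of the walk a label $i$, so that a step
by $x$ with label $i$ has weight $\alpha_i\mu_i(x)z$. Let $H_i(z)$ be the total
weight of the first-return loops at $e$ whose first step has label $i$. Then
$G=1/(1-\sum_jH_j)$. Define the positive series
\[
L_i=\frac1{1-\sum_{j\neq i}H_j},\qquad \zeta_i=\alpha_izL_i,\qquad t=zG,\qquad
v_i=V_i(\zeta_i).
\]
After a step with label $j\neq i$ from a point $x\in\Gamma_i$, the next visit to
$\Gamma_i$ can only be at $x$. Hence every loop at $e$ arises in a unique way
from a loop in $\Gamma_i$, made of $k\geq0$ steps with label $i$, by inserting at
each of its $k+1$ positions a translate of a loop counted by $L_i$. Thus
$G=L_i\,G_i(\zeta_i)$. Together with the definition of $L_i$, this gives the
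classical equations
\begin{equation}\label{eq:functional}
\alpha_it=\zeta_i\,G_i(\zeta_i),\qquad
\sum_{i=1}^m\frac{\alpha_i}{\zeta_i}=\frac1z+\frac{m-1}t .
\end{equation}
By positivity the first one remains valid at $z=\rr$. Hence
$\zeta_i(\rr)\leq\rr_i$ and $G_i(\zeta_i(\rr))<\infty$.

Now let $v=(v_1,\dots,v_m)$ and, with $S$ ranging over subsets of
$\{1,\dots,m\}$, put
\begin{gather*}
P(v)=\sum_{|S|\geq2}(|S|-1)\prod_{j\in S}v_j,\qquad \Delta=1-P(v),\\
A_0=G\prod_{j}(1+v_j),\qquad A_i=L_i\prod_{j\neq i}(1+v_j).
\end{gather*}
For $m=2$ we simply have $\Delta=1-v_1v_2$.

\begin{Lemma}\label{lem:ode}
We have
\begin{equation}\label{eq:ode}
\Delta\,Dt=A_0\,t,\qquad \Delta\,D\zeta_i=A_i\,\zeta_i,
\end{equation}
or equivalently $\Delta\,DG=G(A_0-\Delta)$ and $\Delta\,DL_i=L_i(A_i-\Delta)$.
Moreover, $\Delta(\rr)\geq0$, and $v_i(\rr)$ and $G_i'(\zeta_i(\rr))$ are finite
for all $i$.
\end{Lemma}

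\begin{proof}
The first equation in \eqref{eq:functional} reads
$1/t=\alpha_i(1-U_i(\zeta_i))/\zeta_i$, so that
$D(1/t)=(1+v_i)\,D(\alpha_i/\zeta_i)$. Since
$\Psi(t)=1-m+\sum_i(1+v_i)^{-1}$, differentiating the second equation gives
$\Psi(t)\,D(1/t)=-1/z$. Therefore
\begin{equation}\label{eq:ode-Psi}
\Psi(t)\,\frac{Dt}t=G,\qquad (1+v_i)\,\Psi(t)\,\frac{D\zeta_i}{\zeta_i}=L_i .
\end{equation}
In $\Psi(t)\prod_j(1+v_j)$ the monomial $\prod_{j\in S}v_j$ has coefficient
$(1-m)+(m-|S|)=1-|S|$. Thus $\Delta=\Psi(t)\prod_j(1+v_j)$, and \eqref{eq:ode}
follows. It shows that $\Delta>0$ on $(0,\rr)$. Hence $\Delta(\rr)\geq0$ and
$v_i(\rr)v_j(\rr)\leq1$ for $i\neq j$. As $v_j(\rr)>0$, we get $v_i(\rr)<\infty$,
and then $G_i'(\zeta_i(\rr))<\infty$ by \eqref{eq:Psi-i}.
\end{proof}

The next lemma is essentially \cite[Theorem 9.22]{woess}.

\begin{Lemma}\label{lem:cases}
If $\Psi(\bar\theta)<0$, then $\Delta(\rr)=0$ and $\zeta_i(\rr)<\rr_i$ for all $i$.
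If $\Psi(\bar\theta)\geq0$, then $\Delta(\rr)$ is a positive multiple of
$\Psi(\bar\theta)$, and $\zeta_i(\rr)=\rr_i$ exactly for $i\in I$; in particular
$G_i'(\rr_i)<\infty$ for $i\in I$.
\end{Lemma}

\begin{proof}
Let $\theta=t(\rr)$. By \eqref{eq:functional}, $\alpha_i\theta\leq\theta_i$, with
equality if and only if $\zeta_i(\rr)=\rr_i$. So $\theta\leq\bar\theta$. Also,
$\Delta(\rr)\geq0$ is a positive multiple of $\Psi(\theta)$. Suppose that
$\theta<\bar\theta$ and $\Psi(\theta)>0$. By \eqref{eq:ode-Psi}, $t$ solves the
equation $t'=t^2/(z^2\Psi(t))$, whose right hand side is analytic near
$(\rr,\theta)$. Then $t$ extends analytically across $\rr$, contrary to
Pringsheim's theorem. Hence either $\theta<\bar\theta$ and
$\Psi(\bar\theta)<\Psi(\theta)=0$, or $\theta=\bar\theta$ and
$\Psi(\bar\theta)\geq0$.
\end{proof}

\subsection{The Renewal Lemma}
For $h=\sum_nh_nz^n$ write $h[n]=h_n\rr^n$. From now on $n$ tends to infinity
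through multiples of $\delta$, and we have to show that $G[n]\sim C\tau(n)$. Note
that $(D^NG)[n]=n^NG[n]$. Let $\W$ be the algebra of real power series in
$z^\delta$ with $\sum_n|h[n]|<\infty$. By Lemma \ref{lem:ode} it contains $G$,
$L_i$, $v_i$, $\Delta$, $A_0$ and $A_i$.

The \emph{span} of a positive series is the greatest common divisor of the
exponents that occur in it. The series $L_i$ has constant term $1$, and for
$j\neq i$ it counts in particular all loops using only the label $j$.
Consequently,
\begin{equation}\label{eq:span}
\text{if $h\neq0$ is positive, then the span of $hL_i$ divides $\delta_j$ for all
$j\neq i$.}
\end{equation}

The renewal theorem \cite{EFP} states that a random walk started at $0$, with
i.i.d.\ steps in $\{1,2,\dots\}$ of span $\delta$ and mean $M<\infty$, visits
$n\in\delta\N$ with a probability that tends to $\delta/M$. We use it in a
weighted form, of a kind well known in renewal theory; compare \cite{EMO}.

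\begin{Lemma}\label{lem:renewal}
Let $f$ be a positive series of span $\delta$ with $f(0)=0$, $f(\rr)=1$ and
$M=Df(\rr)<\infty$. Let $c_k\sim b_k:=k^\gamma\log^\kappa k$, where $\gamma>0$ and
$\kappa\geq0$, and put $h=\sum_{k\geq0}c_kf^k$. Then, for every $R\in\W$,
\[
(Rh)[n]/b_n\longrightarrow\delta\,M^{-1-\gamma}R(\rr).
\]
\end{Lemma}

\begin{proof}
Let $(S_k)$ be the random walk with step distribution $f[\cdot]$, and let
$k(n)=\max\{k\mid S_k\leq n\}\leq n$. Then
$h[n]=\mathbb{E}\bigl[c_{k(n)};\,S_{k(n)}=n\bigr]$. The ratios $c_{k(n)}/b_n$ are
uniformly bounded, and they tend almost surely to $M^{-\gamma}$ by the law of
large numbers. Since $\Prob[S_{k(n)}=n]\to\delta/M$, the claim holds for $R=1$. As
$\max_{j\leq n}|h[j]|=O(b_n)$, the general case follows by dominated convergence
in $\sum_jR[j]\,h[n-j]/b_n$.
\end{proof}

\section{The Inherited Laws in the Case $\Psi(\bar\theta)>0$}\label{sec:positive}

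In this section $\Psi(\bar\theta)>0$, and our aim is Theorem \ref{thm:main}(a). By
Lemma \ref{lem:cases}, $\Delta(\rr)>0$, so $1/\Delta=\sum_kP(v)^k$ belongs to
$\W$. Put
\[
Y_{i,k}=(D^kG_i)(\zeta_i)=\sum_{l\geq1}l^k\mu_i^{(l)}(e)\,\zeta_i^{\,l}
\quad(k\geq1),\qquad E_i=\frac1{G_i(\zeta_i)}=1-U_i(\zeta_i).
\]
Let $\cR\subseteq\W$ be the unital real algebra generated by $G$, $1/\Delta$ and
all $L_i$, $E_i$, $Y_{i,1}$.

\begin{Lemma}\label{lem:derivatives}
For every $N\geq2$ there are $R_i\in\cR$ with $R_i(\rr)>0$ such that
$D^NG-\sum_iR_iY_{i,N}$ is a finite sum of terms
\begin{equation}\label{eq:terms}
R\,Y_{i_1,k_1}\cdots Y_{i_s,k_s},\qquad R\in\cR,\quad s\geq0,\quad 2\leq k_l<N,
\quad \omega:=\sum_{l=1}^s(k_l-1)\leq N-1 .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:Psi-i}, $1+v_i=E_i+E_i^2Y_{i,1}$, so $v_i$, $A_0$ and $A_i$ lie in
$\cR$. By \eqref{eq:ode}, so do $DG$, $DL_i$ and $DE_i=-E_i^2Y_{i,1}A_i/\Delta$,
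while
\[
DY_{i,k}=\frac{A_i}\Delta\,Y_{i,k+1},\qquad
Dv_i\in\frac{E_i^2A_i}\Delta\,Y_{i,2}+\cR,\qquad
D\frac1\Delta=\frac1{\Delta^2}\sum_i\partial_iP(v)\,Dv_i .
\]
Hence $D\cR\subseteq\cR+\sum_i\cR\,Y_{i,2}$. We have $DG=G^2\phi(v)-G$, where
$\phi(v)=\prod_j(1+v_j)/(1-P(v))$. This gives the case $N=2$, with
$R_i=G^2\,\partial_i\phi(v)\,E_i^2A_i/\Delta$, which is strictly positive at $\rr$.
A further differentiation of a term either raises one index $k_l$ by one, or
replaces $R$ by an element of $\cR+\sum_i\cR\,Y_{i,2}$. The lemma follows by
induction, with $R_i$ multiplied by $A_i/\Delta$ at each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Fix $\eta\in(0,1)$ with $2+\eta<\lambda$ and an integer $N>\lambda^2/\eta$. Put
$b_n=n^{N-\lambda}\log^\kappa n$. We must show that $(D^NG)[n]/b_n$ has a finite
positive limit.

Let $a_{i,l}=\mu_i^{(l)}(e)\,\zeta_i(\rr)^l$. If $i$ is dominant, then
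$Y_{i,N}=\sum_k(k\delta_i)^Na_{i,k\delta_i}f^k$ with
$f=(\zeta_i/\rr_i)^{\delta_i}$. This $f$ has span $\delta$, by \eqref{eq:span} and
because the exponent $\delta_i$ occurs in it. Also $Df(\rr)<\infty$ by
\eqref{eq:ode}. So \eqref{eq:H} and Lemma \ref{lem:renewal} show that
$(R_iY_{i,N})[n]/b_n$ has a finite positive limit. It remains to see that all
other terms in Lemma \ref{lem:derivatives} contribute $o(b_n)$.

Write $\|h\|_\infty=\max_{j\leq n}|h[j]|$ and $\|h\|_1=\sum_{j\leq n}|h[j]|$. Then
$\|gh\|_p\leq\|g\|_1\|h\|_p$ for $p\in\{1,\infty\}$, and $\|R\|_1=O(1)$ for
$R\in\cR$. For any $i$, let $(S_l)$ be the random walk with step distribution
$\zeta_i[\cdot]/\zeta_i(\rr)$, so that
$Y_{i,k}[j]=\sum_{l\leq j}l^ka_{i,l}\,\Prob[S_l=j]$. This walk is strictly
increasing, so all row and column sums of the matrix $(\Prob[S_l=j])_{l,j}$ are at
most $1$. Therefore
\[
\|Y_{i,k}\|_\infty\leq\max_{l\leq n}\,l^ka_{i,l},\qquad
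\|Y_{i,k}\|_1\leq\sum_{l\leq n}l^ka_{i,l}.
\]
If $i$ is not dominant, then $a_{i,l}=o(l^{-\lambda}\log^\kappa l)$, the decay
being exponential for $i\notin I$. Hence $(R_iY_{i,N})[n]=o(b_n)$. For every $i$
we have $a_{i,l}=O(l^{-\lambda}\log^\kappa l)=O(l^{-2-\eta})$, and so
\[
\|Y_{i,k}\|_\infty=O(n^{k-\lambda}\log^\kappa n)\quad(k\geq\lambda),\qquad
\|Y_{i,k}\|_1=O(n^{k-1-\eta})\quad(k\geq2).
\]
Consider a term \eqref{eq:terms}. If some $k_l\geq\lambda$, use the first bound
for that factor and the second for the others. The contribution is
$O(n^{\omega+1-\lambda-(s-1)\eta}\log^\kappa n)$, which is $o(b_n)$ because either
$s\geq2$ or $\omega+1=k_1<N$. If all $k_l<\lambda$, then $s\geq\omega/\lambda$, and
the second bound alone gives
$O(n^{\omega-s\eta})=O(n^{N(1-\eta/\lambda)})$. This is $o(b_n)$ by the choice of
$N$.
\end{proof}

\section{The $n^{-3/2}$-Law in the Case $\Psi(\bar\theta)\leq0$}\label{sec:32}

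Assume now that $\Psi(\bar\theta)\leq0$, so that $\Delta(\rr)=0$. Our aim is Theorem
\ref{thm:main}(b). Put
\[
F=1-\Delta^2,\qquad Q=DF,\qquad B=G(A_0-\Delta),\qquad
w_i=(DV_i)(\zeta_i)=\zeta_i^2\,U_i''(\zeta_i).
\]
By \eqref{eq:ode}, $\Delta\,DG=B$ and $\Delta\,Dv_i=A_iw_i$. Since
$G_i'(\zeta_i(\rr))<\infty$, we also have
\begin{equation}\label{eq:w}
w_i=\frac{\zeta_i^2\,G_i''(\zeta_i)}{G_i(\zeta_i)^2}+O(1)
\qquad\text{as } z\uparrow\rr .
\end{equation}

\begin{Lemma}\label{lem:F}
The series $F$ is positive and has span $\delta$, with $F(0)=0$ and $F(\rr)=1$.
\end{Lemma}

\begin{proof}
The two values come from $\Delta(0)=1$ and $\Delta(\rr)=0$. Moreover,
\begin{equation}\label{eq:Q}
Q=-2\Delta\,D\Delta=2\sum_{i=1}^m\partial_iP(v)\,A_i\,w_i .
\end{equation}
The $i$-th summand is $L_i$ times a non-zero positive series in $z^\delta$. So $F$
is positive, and its span is $\delta$ by \eqref{eq:span}.
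\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Lemma \ref{lem:cases}, each $i$ satisfies $\zeta_i(\rr)<\rr_i$ or
$\lambda_i>3$. Either way $G_i''(\zeta_i(\rr))<\infty$. Hence $w_i$ and $Q$ lie in
$\W$, and in particular $DF(\rr)<\infty$. Differentiating $DG=B\,(1-F)^{-1/2}$
gives
\[
D^2G=R\,(1-F)^{-3/2},\qquad R=\tfrac12BQ+\Delta\cdot\Delta\,DB .
\]
As $B$ is a polynomial in $G$ and the $v_i$, we have $\Delta\,DB\in\W$. Thus
$R\in\W$ and $R(\rr)=\frac12B(\rr)Q(\rr)>0$. The $k$-th coefficient of
$(1-x)^{-3/2}$ is asymptotic to $2\sqrt{k/\pi}$, so Lemma \ref{lem:renewal} with
$f=F$ yields
\[
n^2\,G[n]\sim\frac{\delta\,B(\rr)}{\sqrt{\pi\,Q(\rr)}}\;n^{1/2}.\qedhere
\]
\end{proof}

This proves the classification of \cite{CG} in all cases in which it holds.

\section{The Exceptional Case}\label{sec:remaining}

Here $\Psi(\bar\theta)=0$ and $2<\lambda\leq3$, and we prove Theorem
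\ref{thm:main}(c). We keep the notation of Section \ref{sec:32} and put
$q=\lambda-1$ and $\beta=1-1/q\in(0,\frac12]$. We write $f\approx g$ if $f/g$ has a
finite positive limit. Two forms of Karamata's theorem will be used
\cite[Corollaries 1.7.3 and 8.1.7]{BGT}. In both, $\ell$ is slowly varying and
$x\downarrow0$.
\begin{itemize}
\item[(K1)] If $c_j\geq0$ and $\sum_{j\leq1/x}c_j\approx x^{-\gamma}\ell(1/x)$ with
$\gamma\geq0$, then $\sum_jc_j\ee^{-jx}\approx x^{-\gamma}\ell(1/x)$.
\item[(K2)] If $(p_j)$ is a probability distribution on $\N$ and
$1-\sum_jp_j\ee^{-jx}\approx x^\beta\ell(1/x)$ with $0<\beta<1$, then
$\sum_{j>1/x}p_j\approx x^\beta\ell(1/x)$.
\end{itemize}

\begin{Lemma}\label{lem:real}
As $x\downarrow0$, we have $\Delta(\rr\ee^{-x})\approx x^\beta\log^{\nu/q}(1/x)$.
\end{Lemma}

\begin{proof}
Let $z\uparrow\rr$ and use $s=t(\rr)-t(z)$ as the variable. For $i\in I$ we have
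$\rr_i-\zeta_i\approx s$, by \eqref{eq:functional} and $G_i'(\rr_i)<\infty$. So
\eqref{eq:H}, (K1) and \eqref{eq:w} give $w_i\approx s^{q-2}\log^\nu(1/s)\to\infty$
for dominant $i$, and the other $w_i$ are of smaller order. By \eqref{eq:ode} and
\eqref{eq:Q},
\[
\frac{d\Delta}{ds}=\frac Q{2A_0t}\approx s^{q-2}\log^\nu(1/s),\qquad
\frac{d(\rr-z)}{ds}=\frac{z\Delta}{A_0t}\approx\Delta .
\]
Integrating from $s=0$ gives first $\Delta\approx s^{q-1}\log^\nu(1/s)$ and then
$\rr-z\approx s^q\log^\nu(1/s)$. For $z=\rr\ee^{-x}$ this means
$s\approx x^{1/q}\log^{-\nu/q}(1/x)$ and $\Delta\approx x/s$.
\end{proof}

We pass to coefficients by dominated convergence in a Fourier integral, as in
Gnedenko's local limit theorem; see \cite{AA} for related weighted renewal
theorems with infinite mean. The domination again comes from positivity.

\begin{Lemma}\label{lem:domination}
For each $N\geq1$ there is a constant $C_N$ such that, for $n\geq1$, real $y$ with
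$|y|\leq\pi n/\delta$, and $z=\rr\ee^{-(1+\ii y)/n}$,
\[
|D^NG(z)|\leq C_N\,(1+|y|)^{-N\beta/2}\,D^NG(|z|).
\]
\end{Lemma}

\begin{proof}
Let $\cC$ be the set of polynomials with non-negative coefficients in the positive
series $G-1$, $L_i-1$, $1/\Delta$ and $(D^kV_i)(\zeta_i)$, $k\geq0$. It contains
$G$, $Q$, and $A_i$ and $A_i-\Delta=(A_i-1)+P(v)$ for $0\leq i\leq m$. By
\eqref{eq:ode} and $\Delta\,D(1/\Delta)=Q/(2\Delta^2)$, the derivation $\Delta D$
maps each generator into $\cC$, and hence $\cC$ into itself. For $X\in\cC$ we get
\[
D(\Delta^{-N}X)=\Delta^{-N-1}\Bigl(\Delta\,DX+\frac{NQX}{2\Delta}\Bigr)
\in\Delta^{-N-1}\cC .
\]
By induction $\Delta^ND^NG$ lies in $\cC$, so it is a positive series. Therefore
\[
|D^NG(z)|\leq\Bigl(\frac{\Delta(|z|)}{|\Delta(z)|}\Bigr)^N D^NG(|z|).
\]
The quotient is at most $1$ because $1-\Delta$ is positive. It remains to bound it
by a constant times $|y|^{-\beta/2}$ for $|y|\geq1$.

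The numbers $p_j=(1-\Delta)[j]$ form a probability distribution. Its span is
$\delta$, since $1-\Delta=1-\sqrt{1-F}$ dominates $F/2$ coefficientwise. With
$x=|y|/n\in(0,\pi/\delta]$,
\[
|\Delta(z)|\geq\operatorname{Re}\Delta(z)=\sum_jp_j\bigl(1-\ee^{-j/n}\cos jx\bigr)
\geq\frac12\sum_jp_j(1-\cos jx).
\]
The last sum is continuous and strictly positive on $(0,\pi/\delta]$. It is at
least $(1-\cos1)\sum_{1/x<j\leq2/x}p_j$, which is $\approx x^\beta\log^{\nu/q}(1/x)$
as $x\downarrow0$, by Lemma \ref{lem:real} and (K2). Hence
$|\Delta(z)|\geq c\,x^\beta\log^{\nu/q}(2+1/x)$ with $c>0$ independent of $n$ and
$y$. Using Lemma \ref{lem:real} for the numerator as well, we obtain
\[
\frac{\Delta(|z|)}{|\Delta(z)|}
\leq C'\,|y|^{-\beta}\Bigl(\frac{\log(2+n)}{\log(2+n/|y|)}\Bigr)^{\nu/q}
\leq C''\,|y|^{-\beta/2},
\]
because $\log(2+n)\leq\log|y|+\log(2+n/|y|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
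Fix an integer $N>2/\beta$ and put $g_n=DG(\rr\ee^{-1/n})$. Since $DG=B/\Delta$ and
$0<B(\rr)<\infty$, Lemma \ref{lem:real} gives $g_n\approx n^\beta\log^{-\nu/q}n$ and
$DG(\rr\ee^{-u/n})/g_n\to u^{-\beta}$ for $u>0$. As $DG$ is positive, these
functions of $u$ are locally uniformly bounded on $\operatorname{Re}u>0$. By
Vitali's theorem they converge on this half-plane, together with their
derivatives. Differentiating $N-1$ times, we find
\[
\phi_n(u):=\frac{D^NG(\rr\ee^{-u/n})}{n^{N-1}g_n}\longrightarrow c\,u^{-\gamma},
\qquad\text{where }\gamma=\beta+N-1\text{ and }c>0 .
\]
By Lemma \ref{lem:domination}, $|\phi_n(1+\ii y)|=O((1+|y|)^{-N\beta/2})$ uniformly
for $|y|\leq\pi n/\delta$, and this bound is integrable. Since $D^NG$ is a series
in $z^\delta$ and $\delta$ divides $n$, Cauchy's formula and dominated convergence
give
\[
\frac{n^2\,G[n]}{g_n}
=\frac\delta{2\pi}\int_{-\pi n/\delta}^{\pi n/\delta}\phi_n(1+\ii y)\,\ee^{1+\ii y}\,dy
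\longrightarrow
\frac{c\,\delta}{2\pi}\int_{-\infty}^\infty\frac{\ee^{1+\ii y}}{(1+\ii y)^\gamma}\,dy .
\]
The limit is positive by Laplace inversion, as $u^{-\gamma}$ is the Laplace
transform of a positive multiple of $x^{\gamma-1}$. Hence
$G[n]\approx n^{\beta-2}\log^{-\nu/q}n$, and $2-\beta=\lambda/(\lambda-1)$.
\end{proof}

\section{Free Products of Lattices}\label{sec:lattices}

\begin{proof}[Proof of Theorem \ref{thm:lattices}]
A loop in $\Z^{d_i}$ uses each unit vector as often as its negative. Its weight is
therefore unchanged if we replace the probabilities of these two steps by their
geometric mean. After normalising, the classical local limit theorem for
symmetric walks \cite[Section 13]{woess} gives
$\mu_i^{(2n)}(e)\sim C_i\,\rr_i^{-2n}n^{-d_i/2}$. So $G_i'(\rr_i)<\infty$ exactly
when $d_i\geq5$, and \eqref{eq:H} holds with $\lambda_i=d_i/2$ and $\kappa_i=0$.
Theorem \ref{thm:main} now gives the list (1)--(4). The types (3) and (4) occur
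precisely when $\Psi(\bar\theta)=0$ and $\min_{i\in I}d_i$ equals $5$ or $6$,
respectively.

Now let all $d_i\geq5$, so that $\theta_i<\infty$ and $\Psi_i(\theta_i)>0$. As in
\cite[Section 17]{woess} and \cite{CG}, we concentrate each $\mu_i$ near one axis.
When $\mu_i$ tends to the simple random walk on that axis, $G_i(z)$ tends to
$(1-z^2)^{-1/2}$ locally uniformly in the unit disc, and the right hand side of
\eqref{eq:Psi-i} tends to $\sqrt{1-z^2}$. At $z=9/10$ this is less than $1/2$. Since
$\Psi_i$ decreases, we can thus fix the measures so that $\Psi_i(\theta_i)<1/2$
for all $i$.

Given $i$ and $x\in(0,1)$, choose the weights proportional to $\theta_i$ for the
index $i$ and to $x\theta_j$ for $j\neq i$. Then $I=\{i\}$ and
\[
\Psi(\bar\theta)=\Psi_i(\theta_i)-\sum_{j\neq i}\bigl(1-\Psi_j(x\theta_j)\bigr).
\]
This is continuous in $x$. It is positive for $x$ near $0$, which gives the type
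$n^{-d_i/2}$, and negative for $x$ near $1$, which gives $n^{-3/2}$. It vanishes at
some point in between, which gives (3) if $d_i=5$ and (4) if $d_i=6$.
\end{proof}

\section{Phase Transitions and Higher Orders}\label{sec:remarks}

Let $m=2$, fix $\mu_1$ and $\mu_2$ with $\bar\theta<\infty$, and vary $\alpha_1$. As
observed in \cite[Section 7]{CG}, $\Psi(\bar\theta)$ decreases strictly while
$2\in I$, because it then equals
$\Psi_1(\alpha_1\theta_2/\alpha_2)+\Psi_2(\theta_2)-1$. Likewise it increases
strictly while $1\in I$. So case (c) of Theorem \ref{thm:main} occurs for at most
two values of $\alpha_1$, and the phase diagrams of \cite{CG} need to be changed
only at these points.

We have determined the leading term of $\mu^{(n\delta)}(e)$, which is all that
\eqref{eq:H} provides for the factors. The further terms discussed in the closing
remarks of \cite{CG} require finer information on the factors and are not treated
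here.

\end{document}
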